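# Stabilizing unknown nonhyperbolic fixed points with one adaptive gain, and the sharp cost of the control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an adaptive feedback with a single internal variable that drives an unknown system to a fixed point of unknown location, from every initial state and with a control $u$ that tends to zero. The fixed point may be a saddle or have a singular Jacobian, and the growth of the controlled equations is unrestricted. Contracting variables, however slow, need be neither measured nor forced. The set point moves along a space-filling curve as the gain increases. The integrability of the control is optimal: with $n$ forced variables and no information on the fixed point, $\int|u|^p\,dt<\infty$ can be guaranteed if and only if $p\ge n$. If the fixed point is known to lie in a closed set, the threshold for $p\ge1$ is the packing dimension of that set. The Hindmarsh–Rose neuron and the hyperchaotic Rössler system are treated analytically.

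PACS number(s): 05.45.Gg; 02.30.Yy; 87.19.La

The method of Ott, Grebogi and Yorke [1] controls chaos by locating an unstable orbit, estimating the linearization there, and applying linear control. It becomes ill-conditioned near a loss of hyperbolicity, as in slow–fast neuron models. Huang [2] avoided the linearization by using

$$\dot x_i=f_i(x)+\epsilon_ix_i,\qquad \dot\epsilon_i=-\gamma_ix_i^2, \tag{1}$$

a high-gain law of the Willems–Byrnes type [3]. He showed that $x\to0$ if $|f_i(x)|\le l\max_j|x_j|$ along the controlled orbit. The growth condition was later relaxed [4], and funnel control [5,6] dispenses with it. In all these schemes the target must be given. If the origin in (1) is not exactly a fixed point and $x$ tends to it, the force cannot tend to zero.

Methods for an unknown fixed point feed back the difference between the state and a filtered or delayed copy of it. A stable filter cannot stabilize a point with an odd number of real positive eigenvalues. An unstable filter can do so locally [7], but one must then know which case one is in. A zero eigenvalue survives delayed feedback for every gain [8]. Braun [9] combined a filter with an adaptive gain like that of (1), but the generality of his claim was disputed by Lin [10], and at every fixed gain his filter is subject to the obstruction of [7]. To our knowledge, no feedback has been proved to reach an unknown, possibly degenerate, fixed point of a general system from all initial states.

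This letter gives such a feedback and proves that the integrability of its control cannot be improved. Several ingredients are borrowed. Searching along a dense path goes back to Mårtensson [11]. The closest precedent for our proof is the work of Tyukin, Steur, Nijmeijer and van Leeuwen [12] on trapping regions for a contracting system coupled to a wandering one. The singular gain comes from funnel control [5], and space-filling curves were used to solve equations by Butz [13]. A merely dense path may miss the fixed point, so we use a Hölder curve that passes through it. The key step is to match the exponent of the update law to that of the curve. Once the gain is large, the set point then cannot move past a fixed point.

We consider systems of the form

$$\dot x=f(x,z)+u,\qquad \dot z=g(x,z),\qquad x\in\mathbb R^n,\ z\in\mathbb R^m, \tag{2}$$

with unknown continuous $f$ and $g$. Only $x$ is measured and forced. The case $m=0$, with no $z$, is the setting of (1). The prior information is a set $S\subset\mathbb R^n$, which may be all of $\mathbb R^n$. We make the following assumption.

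*The free system has a fixed point $(x^*,z^*)$ with $x^*\in S$, and in some neighborhood of it*

$$|f(x,z)|+\|g(x,z)\|\le l\,(|x-x^*|+\|z-z^*\|). \tag{3}$$

*If $m>0$, the norm $\|\cdot\|$ comes from an inner product on $\mathbb R^m$ for which, with some $\mu,\beta,q>0$ and all $x,z,z'$,*

$$\langle z-z',\,g(x,z)-g(x,z')\rangle\le-\mu\|z-z'\|^2,\qquad \|g(x,z^*)\|\le \beta(1+|x|)^q. \tag{4}$$

Here $|\cdot|$ is the Euclidean norm. The controller knows none of the constants, and $\mu$ may be arbitrarily small. For $m=0$, every locally Lipschitz field with a zero in $S$ satisfies the assumption.

Fix $p\ge1$. A *search curve of order $p$ for $S$* is a map $\rho:[0,\infty)\to\mathbb R^n$ that takes each value in $S$ at arbitrarily large arguments and satisfies

$$|\rho(a)-\rho(b)|\le H(a)\,(b-a)^{1/p}\qquad(0\le a\le b\le a+1), \tag{5}$$

where $H$ is nonincreasing and tends to zero.

Such a curve exists for $S=\mathbb R^n$ and every $p\ge n$. The Peano curve $P:[0,1]\to[0,1]^n$ is onto, starts at $0$, is Hölder with exponent $1/n$, and preserves Lebesgue measure [14]. For $j=1,2,\dots$, run forward and backward through each of the $2^n$ coordinate reflections of $jP$, giving each passage a parameter interval of length $j^{2n}$. The Hölder constant at stage $j$ is $O(1/j)$. If $S$ is a box, run back and forth through an affine copy of $P$ onto the box, giving the $j$th passage length $j$. We call these two curves the *Peano search curves*.

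With $e=x-\rho(k)$, the proposed feedback is

$$u=-Ge,\qquad G=\frac{k}{(1-k|e|)^p}, \tag{6}$$

and the update law is

$$\dot k=\gamma|e|^p,\qquad k(0)=0, \tag{7}$$

with any $\gamma>0$. The closed loop is continuous on the domain $k\ge0$, $k|e|<1$, which contains every initial state because $k(0)=0$. Solutions therefore exist locally. We do not need them to be unique.

**Theorem 1.** *Under the above assumption, let $\rho$ be a search curve of order $p$ for $S$. Every maximal solution of (2), (6), (7) exists for all $t\ge0$, and $(x,z)$ converges to a fixed point of the free system. Moreover $k$ and $G$ converge to a finite limit, $u\to0$, and $\int_0^\infty|u|^p\,dt<\infty$. If $m=0$, then $k$ has a bound independent of the initial state.*

*Proof.* For any fixed $\zeta\in\mathbb R^m$, (4) gives for the upper right derivative

$$D^+\|z-\zeta\|\le-\mu\|z-\zeta\|+\|g(x,\zeta)\|. \tag{8}$$

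In particular $z$ is bounded whenever $x$ is. Let $[0,T)$ be the maximal interval. If $k\equiv0$, then $x\equiv\rho(0)$ and $G\equiv0$, so $T=\infty$ and we may pass to Step 3. Otherwise choose $t_0$ with $k_0=k(t_0)>0$. For $t\ge t_0$,

$$|e|<1/k_0,\qquad 0\le\dot k\le\nu:=\gamma k_0^{-p}.$$

*Step 1. If $k\le K$ on $[t_0,T)$, then $d=1/k-|e|$ is bounded away from zero there.*

In this case $x$ and $z$ are bounded, so $|f|\le F$ for some $F$. By (5) and the bound on $\dot k$, there are $A,\tau_0>0$ such that

$$|\rho(k(t))-\rho(k(s))|+|1/k(t)-1/k(s)|\le A|t-s|^{1/p}\qquad(t,s\ge t_0,\ |t-s|\le\tau_0).$$

Suppose $\inf d=0$. For each sufficiently small $\delta>0$ put $\tau=(\delta/A)^p\le\tau_0$. There is then a time $t_1\ge t_0+\tau$ with $d(t_1)=\delta$. On $[t_1-\tau,t_1]$ define

$$\xi=x-\rho(k(t_1)),\qquad \Delta=1/k(t_1)-|\xi|.$$

Then $|e-\xi|\le\delta$ and $|d-\Delta|\le\delta$. Hence $\Delta>-\delta$, while $\Delta(t_1)=\delta$.

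Whenever $\Delta\le2\delta$, we have $d\le3\delta$ and $e\cdot\xi/|\xi|\ge1/K-3\delta\ge1/(2K)$. Since $u=-k^{1-p}d^{-p}e$, at such times

$$\dot\Delta\ge-F+\tfrac12(3K\delta)^{-p}\ge\tfrac14(3K\delta)^{-p}.$$

Thus $\Delta$ cannot descend to $\delta$ from above, and so $\Delta\le\delta$ on the whole interval. Integration gives $2\delta>\frac14(3K\delta)^{-p}\tau=\frac14(3KA)^{-p}$, which is false for small $\delta$. This proves the claim.

If $T$ were finite, $k$ would be bounded and the solution would stay in a compact subset of the domain. Hence $T=\infty$.

*Step 2. The variable $k$ is bounded.*

Put $y=x-x^*$ and $W=\|z-z^*\|$. Consider any $k^*>k_0+1$ with $\rho(k^*)=x^*$, and suppose that $k(t_1)=k^*-1$ at some time $t_1$. For $t_0\le s\le t_1$ we have $k^*-k(s)\le1+\nu(t_1-s)$. Applying (5) on intervals of length at most one gives

$$|y(s)|\le1/k_0+H(0)\,[2+\nu(t_1-s)].$$

By (4) and (8),

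$$W(t_1)\le W_0:=W(t_0)+\beta\int_0^\infty\exp(-\mu\theta)\,\big[1+|x^*|+1/k_0+H(0)(2+\nu\theta)\big]^q\,d\theta .$$

The constant $W_0$ does not depend on $k^*$.

We now choose constants in the following order.

- Take $\eta\in(0,1]$ with $c:=\gamma(3\eta)^p/p\le\mu/2$.
- Take $l'$ with $\|g(x,z^*)\|\le l'|y|$ for $|y|\le2$, and take $M>\max\{W_0,4l'/\mu\}$.
- Take $L$ with $|f|\le L(|y|+W)$ for $|y|\le2$, $W\le M$.
- Take $k^*>k_0+1$ with $\rho(k^*)=x^*$, so large that $H(k^*-1)\le\eta$ and

$$(k^*-1)\,\eta>\max\{1,\ L(2\eta+M)+2\eta c\}. \tag{9}$$

The constants $l'$ and $L$ exist by (3) and continuity.

If $k$ never reaches $k^*-1$, we are done. Otherwise, for $t\ge t_1$ and as long as $k<k^*$, put $\sigma=(k^*-k)^{1/p}\in(0,1]$. By (5), $|\rho(k)-x^*|\le\eta\sigma$. We claim that

$$k<k^*,\qquad |y|<2\eta\sigma,\qquad W<M\sigma \tag{10}$$

for all $t\ge t_1$. This holds at $t_1$, where $\sigma=1$, $|e|<1/k<\eta$ and $W\le W_0$. While it holds, $|e|\le3\eta\sigma$, and (7) gives

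$$\dot\sigma=-\frac{\gamma|e|^p}{p\,\sigma^{p-1}}\ge-c\,\sigma .$$

So $\sigma$ cannot reach zero in finite time. At a first time of failure of (10), one of its last two inequalities must therefore become an equality.

If $|y|=2\eta\sigma$, then $G\ge k$ and (9) give

$$\frac{d|y|}{dt}\le|f|-G\big(|y|-|\rho(k)-x^*|\big)\le\big[L(2\eta+M)-k\eta\big]\sigma<-2\eta c\,\sigma\le2\eta\dot\sigma .$$

If $W=M\sigma$, then (8) gives

$$\dot W\le(2l'-\mu M)\,\sigma<-cM\sigma\le M\dot\sigma .$$

Neither is possible at a first contact from below. Thus (10) persists, and $k<k^*$ for all time.

When $m=0$, take $\eta=1$ and omit $W$, $M$ and the condition on $\mu$. The requirement $k^*>k_0+1$ served only to bound $W$, so $k^*$ is then independent of the initial state.

*Step 3. Convergence.*

Now $k$ increases to a finite limit $k_\infty$, and $\int_0^\infty|e|^p\,dt=k_\infty/\gamma$. By Step 1, $G$ is bounded. Hence $\dot x$ is bounded and $\int|u|^p\,dt<\infty$. Since $\rho(k)\to\bar x:=\rho(k_\infty)$, the function $e$ is uniformly continuous, and Barbalat's lemma gives $e\to0$. Thus $x\to\bar x$, $G\to k_\infty$ and $u\to0$.

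By (4), the field $g(\bar x,\cdot)$ points inward on large spheres, so it has a zero $\bar z$ by Brouwer's theorem. Inequality (8) with $\zeta=\bar z$ gives $z\to\bar z$. Finally $\dot x\to f(\bar x,\bar z)$, and this limit is zero because $x$ converges. ∎

Taking $S=\{0\}$, $\rho\equiv0$, $p=2$ and $m=0$ gives the convergence asserted in [2], with the linear bound on $f$ needed only near the origin. In general the limit need not be $(x^*,z^*)$. One can select a fixed point by confining $\rho$ to a box that contains the $x$-component of no other. For $S=\mathbb R^n$ the single internal variable cannot be removed, since a continuous static feedback that vanishes at every possible fixed point is zero.

We next ask how small $p$ can be. Recall that the packing dimension $\dim_PS$ is the infimum of $\sup_i\overline{\dim}_BS_i$ over countable covers of $S$ by bounded sets $S_i$, where $\overline{\dim}_B$ is the upper box dimension [15]. It is countably stable, and $\dim_P\mathbb R^n=n$.

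For the lower bound, take $m=0$ and fix $x(0)$. A *controller* is now any causal rule that produces a locally integrable $u$ from the history of $x$. It may be discontinuous or time-dependent and may have unlimited memory, but it does not involve $f$. Let $\mathcal F_S$ be the class of bounded $C^1$ fields with bounded derivative that have exactly one zero, lying in $S$. Call a controller *$p$-admissible* if, for every $f\in\mathcal F_S$, every closed-loop solution extends to $[0,\infty)$, and every solution on $[0,\infty)$ converges to the zero with $\int|u|^p\,dt<\infty$.

**Theorem 2.** *Let $S\subset\mathbb R^n$ be closed and nonempty, and let $p\ge1$.*

*(a) If $p>\dim_PS$ or $p\ge n$, there is a search curve of order $p$ for $S$. Hence (6)–(7) is $p$-admissible.*

*(b) If $p<\dim_PS$, no controller is $p$-admissible.*

*In particular, for $S=\mathbb R^n$ a $p$-admissible controller exists if and only if $p\ge n$. Finite energy $\int|u|^2dt$ can then be guaranteed if and only if $n\le2$.*

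*Proof of (a).* The case $p\ge n$ was settled above. Otherwise cover $S$ by countably many bounded sets of upper box dimension less than $p$. Balogh and Züst [16] proved that a bounded set $Y$ lies on a $1/p$-Hölder image of $[0,1]$ if $\sum_iN(Y,2^{-i})2^{-ip}<\infty$, where $N(Y,r)$ is the number of balls of radius $r$ needed to cover $Y$. Each set of our cover satisfies this condition.

List the resulting curves so that each occurs infinitely often, and join consecutive ones by segments. Give the $j$th piece a parameter interval of length at least one, long enough that its Hölder constant is at most $1/j$. This gives (5).

*Proof of (b).* Hiding a zero in a ball not yet examined is a standard device in the complexity of root finding [17]. Here we must also show that the examination costs control, although the drift moves the state for free.

Fix a unit vector $v$, and let $f=\phi v$ with a scalar function $\phi\ge h>0$. Then $|\dot x|-2v\cdot\dot x\le3|u|-h$. Considering $|u|\le h/3$ and $|u|>h/3$ separately gives $|u|^p\ge3^{-p}h^{p-1}(3|u|-h)$. So along any arc of length $\Lambda$ whose endpoints are at distance at most $2$,

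$$\int|u|^p\,dt\ge3^{-p}h^{p-1}(\Lambda-4). \tag{11}$$

Choose $s$ with $p<s<\dim_PS$. Remove from $S$ every open ball $V$ with $\dim_P(S\cap V)\le s$. Countably many of these balls cover the removed part, so it has dimension at most $s$. The remainder $E$ is therefore closed and nonempty, and $\overline{\dim}_B(E\cap V)>s$ for every open ball $V$ meeting $E$.

It follows that, given $j\ge1$ and a closed ball $B_j$ of radius $R_j\le1$ centered in $E$, we can choose $r_j\le R_j/4$ and $N_j\ge r_j^{-s}$ closed *small balls* of radius $r_j$ as follows. Their centers lie in $E$, within $R_j/2$ of the center of $B_j$, and at mutual distance at least $3r_j$. Since $s>p\ge1$, we can take $r_j$ so small that

$$3^{-p}h_j^{p-1}\big[(N_j-2)r_j-4\big]\ge1,\qquad h_j:=r_j/j. \tag{12}$$

Suppose that a $p$-admissible controller exists. We construct inductively a ball $B_j$ with its small balls, a smooth function $\phi_j\ge h_j$ equal to $h_j$ on $B_j$, and a closed-loop solution for $\phi_jv$ on $[0,T_j]$ that avoids $B_j$. To start, take $B_1$ not containing $x(0)$, $\phi_1\equiv h_1$ and $T_1=0$. Let $\chi_0$ and $\chi$ be smooth functions with values in $[0,1]$ that vanish for $|x|\ge1$. Let $\chi_0=1$ only at the origin, and $\chi=1$ for $|x|\le1/2$.

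At stage $j$, call a small ball *fresh* if the solution has not yet met it. Choose a fresh ball, with center $a$, and consider the field

$$\big[\phi_j-h_j\chi_0((x-a)/r_j)\big]v\in\mathcal F_S .$$

The solution built so far is also a solution for this field. By admissibility it extends and converges to $a$. Stop it when it first meets any fresh ball. Up to that time it has not entered the interior of the chosen ball, so it is still a solution for $\phi_jv$.

Repeat this $N_j-1$ times, and call the final time $T_{j+1}$. Between the first and last of these stops, the solution has length at least $(N_j-2)r_j$, and its endpoints lie in $B_j$. By (11) and (12),

$$\int_{T_j}^{T_{j+1}}|u|^p\,dt\ge1 .$$

One fresh ball remains, with center $a_{j+1}$. Let $B_{j+1}$ be the concentric ball of radius $r_j/2$, choose its small balls and $h_{j+1}<h_j$ as above, and set

$$\phi_{j+1}=\phi_j-(h_j-h_{j+1})\,\chi((x-a_{j+1})/r_j).$$

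This changes the field only where the solution has not been, and completes the induction.

The gradients of the corrections are supported in disjoint annuli, and the $j$th is bounded by $\max|\nabla\chi|/j$. Hence $\phi_j$ converges uniformly, with its gradient, to a bounded $C^1$ function $\phi$ with bounded gradient. Since $\phi=\phi_j$ outside $B_j$, the only zero of $\phi$ is the common point of the $B_j$, which lies in $E$. So $\phi v\in\mathcal F_S$. The constructed path is a closed-loop solution for $\phi v$ on $[0,\sup_jT_j)$, and $\int|u|^p\,dt=\infty$. This contradicts admissibility. ∎

The cost in Theorem 2 comes from degenerate fixed points. At a nondegenerate one the same feedback does much better.

**Theorem 3.** *In Theorem 1 let $m=0$ and $p=n$, and let $\rho$ be a Peano search curve. Suppose that $f$ is $C^1$ near the limit $\bar x$ and $\det f'(\bar x)\ne0$. Then the total time during which $|x-\bar x|+|u|>\varepsilon$ is $O(\log(1/\varepsilon))$ as $\varepsilon\to0$. Consequently every positive power of $|u|$ is integrable.*

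*Proof.* For large integers $j$ put

$$D_j=[k(j+1)-k(j)]^{1/n},\qquad a=\rho(k(j)),\qquad A_j=\max_{[j,j+1]}\big(|x-\bar x|+|\rho(k)-\bar x|\big).$$

All implied constants below are independent of $j$. On $[j,j+1]$, (5) gives $|\rho(k)-a|=O(D_j)$. Hölder's inequality and (7) give $\int_j^{j+1}|e|\,dt=O(D_j)$, and hence $\int_j^{j+1}|x-a|\,dt=O(D_j)$.

Since $f$ is Lipschitz near $\bar x$ and $G$ is bounded, integration of (2) yields

$$x(j+\theta)-a=x(j)-a+\theta f(a)+O(D_j),\qquad0\le\theta\le1.$$

The affine function of $\theta$ on the right thus has $L^1$ norm $O(D_j)$. All norms on affine functions are equivalent, so $|x(j)-a|+|f(a)|=O(D_j)$. Nondegeneracy gives $|a-\bar x|=O(D_j)$, and therefore $A_j\le CD_j$ for some $C$.

If $r/2<A_j\le r$, the interval $[k(j),k(j+1)]$ has length at least $(r/2C)^n$ and lies in the set $\{k\le k_\infty:|\rho(k)-\bar x|\le r\}$. This set has measure $O(r^n)$, because $P$ preserves measure. The intervals have disjoint interiors, so the number of such $j$ is bounded independently of $r$. Summing over dyadic $r$ and using $|u|=O(A_j)$ proves the theorem. ∎

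A bounded disturbance can be handled by the usual dead zone. Let $m=0$, let $f$ be locally Lipschitz, and add to (2) a continuous term $w(t)$ with $|w|\le\lambda\le1$. Replace (7) by $\dot k=\gamma\max(|e|-\lambda,0)^p$.

Step 1 is unchanged. In Step 2 take $\eta=1$, choose $L$ for $|y|\le3$, require $k^*-1>2L+2c+1$, and use the region $|y|<2\sigma+\lambda$. In this region $\dot\sigma\ge-c\sigma$ as before, and on its boundary

$$\frac{d|y|}{dt}\le(2L-k)\sigma+(L+1-k)\lambda<-2c\,\sigma .$$

So $k<k^*$, with $k^*$ independent of $\lambda$, $w$ and the initial state. Barbalat's lemma now gives $\limsup|x-\bar x|\le\lambda$, where $\bar x=\rho(k_\infty)$. For $\lambda\le1/(2k^*)$, (6) gives $\limsup|u|\le2^pk^*\lambda$. Averaging (2) over long times then gives $|f(\bar x)|=O(\lambda)$.

We illustrate the results on the two models of [2]. The first is the Hindmarsh–Rose neuron with an injected current $u$,

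$$\dot x_1=x_2+3x_1^2-x_1^3-x_3+I+u,\qquad \dot x_2=1-5x_1^2-x_2,\qquad \dot x_3=-rx_3+4r(x_1+1.6). \tag{13}$$

Take $x=x_1$ and $z=(x_2,x_3)$. Condition (4) holds with $\mu=\min(1,r)$ and $q=2$. Fixed points solve $x_1^3+2x_1^2+4x_1+5.4=I$. The left side is strictly increasing, so there is exactly one for each $I$. The function

$$\rho_1(k)=\ln(1+k)\,\sin\ln(1+k)$$

is a search curve of order one for $\mathbb R$, with $H(k)=[1+\ln(1+k)]/(1+k)$. By Theorem 1, the law

$$u=-\frac{k\,(x_1-\rho_1(k))}{1-k\,|x_1-\rho_1(k)|},\qquad \dot k=\gamma\,|x_1-\rho_1(k)|$$

brings the neuron to its fixed point from every initial state, for every $I$ and every $r>0$. The total injected charge $\int|u|\,dt$ is finite. Only the membrane potential is used. In [2] the stabilization was found numerically, with two feedback signals and the coordinates of the fixed point supplied.

The second model is the Rössler system with all four variables forced, whose free equations are

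$$\dot x_1=-x_2-x_3,\quad \dot x_2=x_1+0.25x_2+x_4,\quad \dot x_3=b+x_1x_3,\quad \dot x_4=-0.5x_3+0.05x_4. \tag{14}$$

It is hyperchaotic at $b=3$. Its fixed points are $s\,\omega$, where $\omega=(-9.75,-1,1,10)$ and $9.75s^2=b$. The Jacobian determinant there is a nonzero multiple of $s$. For $b>0$, one of the two points thus has an odd number of real positive eigenvalues, which rules out a stable filter. At $b=0$ they merge into a singular fixed point.

With no prior information, the Peano search curve with $p=4$ gives global convergence for every $b\ge0$. For $b>0$, a box around either point selects that point, and Theorem 3 applies. If one knows that the fixed points lie on the line through $\omega$, the curve $\rho_1(k)\,\omega$ lowers the exponent to $p=1$.

In conclusion, one adaptive variable suffices to reach a fixed point without knowing the equations, the position of the point or its stability type. The integrability of the control that can be guaranteed is fixed by the dimension of the uncertainty in that position. As in [2], stabilization here means convergence from all initial states; we do not claim Lyapunov stability of the limit in the extended phase space. The transient may be long and the transient control large, and we have not treated periodic orbits. The case $p=\dim_PS<n$ remains open, as does the best exponent for fields smoother than $C^1$.
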